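# Modeling of Financial Data: Sharp Limits on the Lévy Scaling of ARCH and GARCH Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove bounds on how fast the probability of return to the origin $P_n$ of an ARCH or GARCH process can decay with the time horizon $n$. Every Gaussian GARCH(1,1) process with finite kurtosis $\kappa$ satisfies $P_n>\frac{4}{3\sqrt\pi}P_1/\sqrt n$ for all $n$, and the constant is optimal. For a wide class of long-memory ARCH processes the optimal constant is $(3/\kappa)^{3/8}$. For every GARCH(1,1) process with $\alpha_1+\beta_1\le1$, the departure from Gaussian scaling is at most a factor of order $\sqrt{\ln n}$. Over three decades of time, these bounds force an effective Lévy index of at least 1.84, 1.55 (for $\kappa=43$) and 1.47, respectively. The index measured for the S&P 500 is 1.40.

## I. Introduction

The central peak of the probability density function (PDF) of S&P 500 changes decays with the time horizon like that of a Lévy flight of index $\alpha=1.40$ [1]. Mantegna and Stanley compared this behavior with the truncated Lévy flight [2] and with the ARCH(1) and GARCH(1,1) processes [3–5]. They simulated four parameter sets, obtained indices between 1.85 and 2.02, and concluded that the two autoregressive models miss the observed scaling [3].

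Simulations leave open whether other parameters, or a longer memory, would succeed. Indeed, Roman, Porto and Giovanardi later reported that suitably tuned ARCH models do reproduce the anomalous decay [6,7]. The rigorous literature provides limit laws at infinite horizon [8,9], moments of aggregated returns [10], convex orderings [11], and a diffusion limit with Student-distributed returns [12]. To our knowledge, none of these results bounds the decay of the central peak at a finite horizon.

Here we obtain such bounds, valid at every horizon and for entire families of models. We first show that ARCH dependence never makes the peak decay faster than it does for independent increments. This reduces the problem to the one-step PDF. We then solve the resulting extremal problem for GARCH(1,1), where the Student law is extremal, and for long-memory ARCH, where a lognormal volatility is extremal. No simulations are used.

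## II. Empirical benchmark

We measure time in minutes and consider the ARCH($\infty$) process [13]
$$
Z_t=\sigma_t\epsilon_t,\qquad \sigma_t^2=a_0+\sum_{k\ge1}a_kZ_{t-k}^2 ,\tag{1}
$$
with $a_0>0$ and $a_k\ge0$. This includes the ARCH($p$) and GARCH($p,q$) processes. The innovations $\epsilon_t$ are independent and standard Gaussian, except where stated in Sec. III.

The stationary process is obtained by setting $Z_t=0$ for $t\le -L$ and letting $L\to\infty$. Each $\sigma_t$ increases with $L$, and we assume that the limit is finite. This holds if $A\equiv\sum_{k\ge1}a_k<1$, and then the variance is $\sigma^2=a_0/(1-A)$.

Let $P_n$ be the PDF of $S_n=Z_1+\dots+Z_n$ at the origin. We define an anomaly factor $R_n$ and an effective index $\alpha_{\rm eff}(n)$ by
$$
\frac{P_n}{P_1}=\frac1{R_n\sqrt n}=n^{-1/\alpha_{\rm eff}(n)},\qquad\text{so that}\qquad
\frac1{\alpha_{\rm eff}(n)}=\frac12+\frac{\ln R_n}{\ln n}.\tag{2}
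$$
A Gaussian walk has $R_n=1$. A Lévy flight of index $\alpha$ has $\alpha_{\rm eff}=\alpha$.

For the S&P 500, the slope of $\ln P_n$ against $\ln n$ is $-0.712\pm0.025$ for $1\le n\le1000$ [1,3]. This gives $R_{1000}\approx4.3$, with an error interval from 3.6 to 5.1. The one-minute changes have variance $\sigma^2=2.57\times10^{-3}$, kurtosis $\kappa\approx43$ [3], and peak height $P_1\approx15.7$ [1].

## III. Comparison with independent flights

In this section we allow $\epsilon_t=\sqrt{T_t}\,G_t$. Here the $G_t$ are standard Gaussian, and the $T_t>0$ are independent of them, independent and identically distributed, with $ET_t=1$ and $ET_t^{-1/2}<\infty$. Student innovations and exponentially truncated Lévy innovations [14] have this form.

**Theorem 1.** *For any stationary process (1):*

*(a) $S_n$ is a centered Gaussian variable with a random variance, and $Ee^{iqS_n}\ge(Ee^{iqZ_1})^n$ for all real $q$.*

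*(b) If $A<1$, then $R_n\le R\equiv\sqrt{2\pi}\,\sigma P_1$ for all $n$.*

*(c) If in addition the innovations are Gaussian, then $R=E[\sigma/\sigma_t]$ and $R_n\to R$.*

The mixture property in (a) also follows from the known random-coefficient form of ARCH [15]. The inequality is what we need. It implies that shuffling the increments cannot raise $P_n$.

*Proof.* For $u,v\ge0$ and a standard Gaussian $G$,
$$
Ee^{i\theta\sqrt vG-uvG^2/2}=\frac{e^{-\theta^2v/[2(1+uv)]}}{\sqrt{1+uv}}=Ee^{-v(\theta+\sqrt uG)^2/2}.\tag{3}
$$
Take $L$ finite and $q>0$. Let $\theta_t=q$ for $1\le t\le n$ and $\theta_t=0$ otherwise. Using an independent copy $(T'_t,G'_t)$ of the noise, define a process backward in time by $Y_t=0$ for $t>n$ and
$$
Y_t=\sqrt{T'_t}\,\big(\theta_t+\sqrt{u_t}\,G'_t\big),\qquad u_t=\sum_{k\ge1}a_kY_{t+k}^2 .
$$
Let $\mathcal F_j$ be the history of the original noise up to time $j$, and let $E'$ average over the copy. We claim that
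$$
U_j\equiv E\big[e^{i\sum_{t>j}\theta_tZ_t}\,\big|\,\mathcal F_j\big]
=E'\exp\Big[-\frac12\sum_{t>j}Y_t^2\Big(a_0+\sum_{s\le j}a_{t-s}Z_s^2\Big)\Big].\tag{4}
$$
This is trivial for $j=n$. In (4), $Z_j$ enters only through the factor $e^{-u_jZ_j^2/2}$. Multiply by $e^{i\theta_jZ_j}$ and apply (3) with $v=T_j\sigma_j^2$. The factor becomes $e^{-\sigma_j^2Y_j^2/2}$, which gives (4) for $j-1$.

The variables $\hat Y_t=Y_t/q$ do not depend on $q$. Taking $j=-L$ and letting $L\to\infty$, we obtain
$$
Ee^{iqS_n}=Ee^{-q^2V_n/2},\qquad V_n=a_0\sum_{t\le n}\hat Y_t^2 .
$$
Continuity at $q=0$ shows that $V_n$ is finite. Since $V_n\ge a_0T'_n$, we have
$$
P_n=E(2\pi V_n)^{-1/2}=\frac1\pi\int_0^\infty Ee^{iqS_n}\,dq<\infty .\tag{5}
$$

The middle term of (3) is at least $e^{-\theta^2v/2}\,Ee^{-uvG^2/2}$. By (4), $U_j$ is a positive mixture of functions $e^{-uZ_j^2/2}$. Hence
$$
U_{j-1}\ge E\big[e^{-\theta_j^2T_j\sigma_j^2/2}\,U_j\,\big|\,\mathcal F_{j-1}\big].
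$$
Iteration gives $Ee^{iqS_n}\ge E\prod_{t=1}^ne^{-q^2T_t\sigma_t^2/2}$. Each factor is a decreasing function of the independent variables $T_s$ and $G_s^2$. Such functions are positively correlated [16], so the right side is at least $\prod_{t=1}^nEe^{iqZ_t}$. Letting $L\to\infty$ proves (a).

Jensen's inequality gives $Ee^{iqZ_1}\ge e^{-q^2\sigma^2/2}$. By (a) and (5), $P_n\ge(2\pi n\sigma^2)^{-1/2}$, which is (b).

For (c), note that $P_1=E(2\pi\sigma_t^2)^{-1/2}$. The central limit theorem for stationary ergodic martingale differences [17] shows that $V_n/n\to\sigma^2$ in probability. Moreover $\hat Y_n=1$, and $\hat Y_t\ge1$ whenever $1\le t<n$ and $G'_t\ge0$. Thus $V_n/a_0$ is at least one plus a binomial variable with parameters $(n-1,\frac12)$, so $E[n/V_n]\le2/a_0$. The variables $(n/V_n)^{1/2}$ are therefore uniformly integrable, and $\sqrt{2\pi n}\,P_n\to1/\sigma$. ∎

The measured $\sigma$ and $P_1$ give $R\approx2.0$. Any process (1) that fits these two numbers has $\alpha_{\rm eff}(1000)\ge1.66$, whatever its order or memory. We next bound $R$ without using the measured $P_1$.

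## IV. ARCH(1) and GARCH(1,1) processes

Write $\xi=\epsilon^2$ and $\zeta=\xi-1$, so that $E\zeta^2=2$. We use two elementary facts.

(i) Integration by parts gives $E[\zeta f(\xi)]=2E[\xi f'(\xi)]$.

(ii) If $f(\xi)$ has zero mean and changes sign once, from negative to positive, then $E[f(\xi)g(\xi)]\le0$ for every decreasing $g$.

The GARCH(1,1) process is
$$
\sigma_{t+1}^2=\alpha_0+\alpha_1Z_t^2+\beta_1\sigma_t^2=\alpha_0+M_t\sigma_t^2,\qquad M=\beta_1+\alpha_1\xi ,
$$
and ARCH(1) is the case $\beta_1=0$. We assume $\alpha_1>0$ and $\rho\equiv\alpha_1+\beta_1\le1$. The kurtosis is finite exactly when $EM^2=\rho^2+2\alpha_1^2<1$ [5]. In that case we set
$$
\nu=1+\frac{1-\rho^2}{2\alpha_1^2}=2+\frac3{\kappa-3}.
$$
Otherwise we let $\nu\in[1,2]$ be the root of $EM^\nu=1$, so that $2\nu$ is the tail exponent of $Z_t$ [18]. Define
$$
g(\nu)=\frac{\Gamma(\nu+\frac12)}{\Gamma(\nu)},\qquad F(\nu)=\frac{g(\nu)}{\sqrt{\nu-1}} .
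$$
The derivative of $\ln g$ is $\sum_{k\ge0}[(\nu+k)^{-1}-(\nu+k+\frac12)^{-1}]$. It is decreasing, equals $2-2\ln2$ at $\nu=1$, and is less than $1/[2(\nu-1)]$. In particular, $F$ is strictly decreasing.

**Theorem 2.** *If $\rho<1$, then $R_n\le R\le F(\nu)$ for all $n$. For each $\nu>1$, the supremum of $R_n$ over all horizons and all processes with that $\nu$ equals $F(\nu)$. In particular, finite kurtosis implies $R_n<F(2)=3\sqrt\pi/4$.*

The number $F(\nu)$ is the value of $R$ for a Student law with $2\nu$ degrees of freedom. This law arises in Nelson's diffusion limit [12]. The theorem shows that it is extremal for all parameter values.

*Proof.* Let $\Gamma_\nu$ be a gamma variable of shape $\nu$ and unit scale, and put
$$
\chi(s)=Ee^{-s/\Gamma_\nu}=\frac1{\Gamma(\nu)}\int_0^\infty y^{\nu-1}e^{-y-s/y}\,dy .
$$
Integration by parts gives
$$
s\chi''=\chi+(\nu-1)\chi' .\tag{6}
$$
Let $p=\min(\nu,2)$. The function $s^{2-p}\chi''(s)$ is decreasing. For $p=2$ this is clear. For $p=\nu$, the substitution $y=s/z$ shows that it equals $\Gamma(\nu)^{-1}\int_0^\infty z^{1-\nu}e^{-z-s/z}dz$.

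*Interpolation.* We join the constant 1 to $M$ through the variables $M_b=r(b)+b\zeta$, $0\le b\le\alpha_1$, keeping $\nu$ fixed. Thus $r^2=1-2(\nu-1)b^2$ if $\nu>2$, and $EM_b^\nu=1$ if $\nu\le2$. In both cases $r(b)-b$ decreases strictly from 1 to $\beta_1$. Differentiating and using (i), we find
$$
r'=-(\nu-1)\lambda,\qquad \lambda(b)\equiv\frac{2b\,E[\xi M_b^{p-2}]}{E[M_b^{p-1}]}.\tag{7}
$$
Put $w(b)=\int_0^b\lambda$ and $w=w(\alpha_1)$. Then $1-\rho=(\nu-1)w$.

For fixed $s>0$, let $H(b)=e^{-sw(b)}E\chi(sM_b)$. With $\chi$ and its derivatives evaluated at $sM_b$, Eqs. (6), (7) and fact (i) give
$$
e^{sw(b)}H'(b)=sE\big[-\lambda\chi+(r'+\zeta)\chi'\big]
=s^2E\big[(2b\xi-\lambda M_b)M_b^{p-2}\cdot M_b^{2-p}\chi''\big].
$$
The first factor has zero mean by (7), and it changes sign once, from negative to positive. The second factor is decreasing in $\xi$. By (ii), $H'\le0$. Therefore
$$
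e^{-sw}E\chi(sM)\le\chi(s).\tag{8}
$$

*The bound.* Since $R_n$ does not depend on $\alpha_0$, we take $\alpha_0=w$. The map $f(s)\mapsto e^{-sw}Ef(sM)$ preserves inequalities. Its iterates starting from $\chi$ converge to $\phi(s)\equiv Ee^{-s\sigma_t^2}$, because $E\ln M<0$. Hence (8) gives $\phi\le\chi$. Integrating against $(\pi s)^{-1/2}ds$, we obtain
$$
\sqrt{2\pi}\,P_1=E\sigma_t^{-1}\le E\Gamma_\nu^{1/2}=g(\nu).\tag{9}
$$
This holds also for $\rho=1$. If $\rho<1$, then $\sigma^2=w/(1-\rho)=1/(\nu-1)$, so $R\le F(\nu)$.

*Sharpness.* Fix $\nu>1$ and let $\alpha_1\to0$, so that $w\sim\alpha_1^2$. The laws of $\sigma_t^2$ have a fixed mean and are therefore tight. Expand the stationarity relation $e^{sw}\phi(s)=E\phi(sM)$ about $M=1$:
$$
ws\phi=-(\nu-1)ws\phi'+\alpha_1^2s^2\phi''+O(\alpha_1^3).
$$
The remainder estimate uses $M\ge\frac12$ and the bound $s^3|\phi'''(s)|\le(3/e)^3$, which holds for every Laplace transform of a probability law.

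Every limit of $\phi$ thus solves (6), equals 1 at $s=0$, and vanishes at infinity. By (6), the difference of two such solutions has no positive maximum and no negative minimum. So the limit is $\chi$. Fatou's lemma gives $R\to F(\nu)$, and Theorem 1(c) completes the proof. ∎

For $\kappa=43$ we have $\nu=2.075$ and $R\le1.31$. With the measured variance this means $P_1\lesssim10.3$, against the observed 15.7. A process matched to $\sigma^2$ and $\kappa$ thus also underestimates the height of the one-minute peak.

The bound $F(\nu)$ diverges as $\nu\to1$. The next result covers that region, including the integrated process $\rho=1$.

**Theorem 3.** *Let $\rho\le1$, and let $\Lambda>0$ satisfy $\Lambda\ge2+\ln(1+2n\Lambda)$. Then*
$$
R_n^2\le\frac\pi4\,\Lambda\,e^{7/(3\Lambda)}.
$$
*In particular, $R_n^2\le(\pi/4+o(1))\ln n$, uniformly in the parameters.*

*Proof.* Put $\delta=\nu-1$. By concavity of $\ln g$, we have $g(\nu)^2\le\frac\pi4e^{(4-4\ln2)\delta}$. If $\delta\ge1/\Lambda$, the claim follows from $R_n\le F(1+1/\Lambda)$. Assume then that $\delta<1/\Lambda$, so that $\nu<2$. We need a lower bound on $\phi$, again with $\alpha_0=w$.

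*The integrated case.* Let $\rho=1$. Then $\nu=1$, $M_b=1+b\zeta$ and $\lambda=2bE[\xi/M_b]$. The function $\xi/M_b$ is concave in $\xi$, so $\lambda\le2b$ and $w\le\alpha_1^2\le\alpha_1$.

Let $\tilde H(b)=E[e^{-sw(b)\xi}\chi(sM_b)]$. Using (i), (6) and $\chi'\le0$, we get
$$
\begin{aligned}
\tilde H'(b)&=sE\big[\xi e^{-sw(b)\xi}\big(-\lambda\chi-2sw(b)\chi'+2sb\chi''\big)\big]\\
&\ge sE\big[\xi\,(2b/M_b-\lambda)\cdot e^{-sw(b)\xi}\chi\big]\ge0 .
\end{aligned}
$$
The last step is (ii), applied to $\xi(\lambda-2b/M_b)$. Hence $E[e^{-sw\xi}\chi(sM)]\ge\chi(s)$.

The shifted variance $X_t=\sigma_t^2-w/\alpha_1$ obeys $X_{t+1}=w\xi_t+M_tX_t$. Iterating as before gives $Ee^{-sX_t}\ge\chi(s)$, and so $\phi(s)\ge e^{-s}\chi(s)$.

In the integral defining $\chi$, keep only $y>s$. Then apply Jensen's inequality and the bound $\int_0^\infty e^{-y}(s+y)^{-1}dy\le\ln(1+1/s)$ [19, Eq. 5.1.20]. The result is
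$$
\phi(s)\ge e^{-2s}\int_0^\infty e^{-y-s/(s+y)}dy\ge e^{-s[2+\ln(1+1/s)]}.\tag{10}
$$

*The case $\rho<1$.* We compare with the integrated process whose multiplier is $\hat M=M/\rho=1+\hat\alpha\zeta$, where $\hat\alpha=\alpha_1/\rho$. Its intercept, normalized as above, is
$$
\hat w=\int_0^{\hat\alpha}2b\,E^*[(1+b\zeta)^{-1}]\,db,\qquad E^*[\,\cdot\,]\equiv E[\xi\,\cdot\,].
$$
Since $M\le\hat M$, we have $\sigma_t^2\le(w/\hat w)\hat\sigma_t^2$.

Next, $E\hat M^\nu=\rho^{-\nu}\ge1+\nu(1-\rho)=1+\nu\delta w$. Using (i),
$$
w\le\frac{E\hat M^\nu-1}{\nu\delta}=\int_0^{\hat\alpha}2b\,E^*[(1+b\zeta)^{\delta-1}]\,db\le3^\delta\hat w .
$$
The last step uses Jensen's inequality twice. First, $E^*[(1+b\zeta)^{\delta-1}]\le(E^*[(1+b\zeta)^{-1}])^{1-\delta}$. Second, $E^*[(1+b\zeta)^{-1}]\ge1/(1+2b)\ge\frac13$. Thus (10) holds in general, with $s$ replaced by $3^\delta s$ on the right.

*Conclusion.* By Theorem 1(a) and (5),
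$$
\sqrt{2\pi n}\,P_n\ge\int_0^\infty\frac{\phi(s/n)^n}{\sqrt{\pi s}}\,ds
\ge(3^\delta\Lambda)^{-1/2}\,E\,e^{s[\Lambda-2-\ln(1+n/s)]}.
$$
In the last average, $s$ is a gamma variable of shape $\frac12$ and mean $1/(2\Lambda)$. The function $s\ln(1+n/s)$ is concave, so the mean of the exponent is at least $[\Lambda-2-\ln(1+2n\Lambda)]/(2\Lambda)\ge0$. The average is therefore at least 1.

Together with (9), this gives $R_n^2\le3^\delta\Lambda\,g(\nu)^2$. The claim follows because $\delta<1/\Lambda$ and $4-4\ln2+\ln3<7/3$. ∎

For $n=1000$ we may take $\Lambda=12.1$, which gives $R_{1000}\le3.40$. In summary, a Gaussian ARCH(1) or GARCH(1,1) process can reach the measured interval only if $\alpha_1+\beta_1>1$. Its variance is then infinite.

## V. ARCH processes with long memory

We now let the volatility depend on many time scales. We assume that $A<1$ and that
$$
h_k\equiv\frac{a_k}{1-a_1-\dots-a_{k-1}}\quad\text{is nonincreasing in }k.\tag{11}
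$$
Every log-convex kernel satisfies (11), because $1/h_k=(1-A)/a_k+\sum_{j\ge0}a_{k+j}/a_k$. This covers positive mixtures of exponentials and power laws $a_k\propto k^{-\gamma}$. Truncating the kernel at a finite lag preserves (11).

**Theorem 4.** *If (11) holds and $\kappa$ is finite, then $R_n\le R\le(\kappa/3)^{3/8}$ for all $n$. For each $\kappa>3$, the supremum of $R_n$ over all horizons and all such processes equals $(\kappa/3)^{3/8}$.*

The variance $\sigma_t^2$ will appear as a polymer partition function $W$ with weights $\xi$. For lognormal weights, the analogous moment inequality follows from Chen's Gaussian convexity theorem [20], as shown by Liu and Xie [21]. For our weights no such general inequality holds, since $W=\xi$ has $EW^{-1/2}=\infty$. We use a supermartingale instead.

**Lemma.** *For $0\le x\le\frac35$, we have $I(x)\equiv E(1+x\zeta)^{-1/2}\le(1+2x^2)^{3/8}$.*

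*Proof.* Taylor's formula gives
$$
\frac{I(x)-1}{x^2}=\frac34\int_0^1(1-t)\,E\big[\zeta^2(1+tx\zeta)^{-5/2}\big]dt .
$$
This function is convex in $x$ and equals $\frac34$ at $x=0$.

The substitution $\epsilon=\sqrt{(1-x)/x}\,\sinh(t/2)$ gives $I(x)=e^cK_0(c)/\sqrt{2\pi x}$, where $c=(1-x)/(4x)$ and $K_0$ is the modified Bessel function. Its power series gives $K_0(\frac16)<1.93$, so $I(\frac35)<1.18$. The convex function above is thus below $\frac12$ at $x=\frac35$. Therefore
$$
I(x)\le1+\tfrac34x^2-\tfrac5{12}x^3\le1+\tfrac34x^2-\tfrac{15}{32}x^4\le(1+2x^2)^{3/8}.\qquad∎
$$

*Proof of Theorem 4.* Normalize $\sigma^2=1$, so that $a_0=1-A$. Reverse time by writing $W_t=\sigma_{-t}^2$, $\xi_t=\epsilon_{-t}^2$ and $\zeta_t=\xi_t-1$.

*Renewal representation.* Consider a renewal process that starts at 0, jumps by $k$ with probability $a_k$, and stops with probability $a_0$. Let $\tau$ be the set of positive points that it visits. Iterating (1) gives the usual Volterra series [22] in the form
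$$
W_0=E_\tau\prod_{t\in\tau}\xi_t .
$$
Put $\psi_j=\Pr(j\in\tau)$, $B=\sum_{j\ge1}\psi_j^2$ and $K=EW_0^2=\kappa/3$.

Let $E_k$ denote expectation given $\xi_1,\dots,\xi_k$, and put $N_k=E_kW_0$. Reweight the law of $\tau$ by $N_k^{-1}\prod_{t\in\tau,\,t\le k}\xi_t$. Let $f_j$ be the reweighted probability that $k+1+j\in\tau$. Telescoping the product over $t>k$ gives
$$
W_0/N_k=1+\sum_{j\ge0}f_j\,\zeta_{k+1+j}W_{k+1+j}.\tag{12}
$$
The variables $\zeta_tW_t$ are orthogonal and have variance $2K$. For $k=0$ we have $f_j=\psi_{j+1}$, and (12) gives $K=1+2KB$. Hence $B<\frac12$. Since $\psi_j\ge a_1^j$, it follows that $a_1<1/\sqrt3$.

Write $x=f_0$. We claim that
$$
x\le a_1<\tfrac35,\qquad x\psi_j\le f_j\le\psi_j\quad(j\ge1).\tag{13}
$$
The lower bound on $f_j$ counts the paths through $k+1$.

For the upper bounds we use the monotone coupling of renewals with decreasing hazard rate [23]. After time $k$, a process whose last renewal was $i$ steps ago renews at the next step with probability $h_{i+1}$. Drive two copies with the same uniform variables. By (11), the younger copy stays at least as young and renews whenever the older one does. Comparison with copies restarted at times $k$ and $k+1$ gives $x\le a_1$ and $f_j\le\psi_j$, respectively.

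*The supermartingale.* We show that
$$
\Phi_k=N_k^{-5/4}\,(E_kW_0^2)^{3/8}
$$
is a supermartingale. Write $\zeta=\zeta_{k+1}$, $\xi=\xi_{k+1}$ and $\ell=1+x\zeta=N_{k+1}/N_k$. Put $y'=E_{k+1}W_0^2/N_k^2$ and $y=E_ky'$.

Substituting $W_{k+1}=1+\sum_{j\ge1}\psi_j\zeta_{k+1+j}W_{k+1+j}$ in (12), we find
$$
y'=\ell^2+2K\sum_{j\ge1}(f_j+x\zeta\psi_j)^2=\bar y\,\ell^2+Cx\zeta+Dx^2\zeta^2,
$$
where
$$
\bar y=1+2K\sum_{j\ge1}f_j^2,\qquad C=4K\sum_{j\ge1}f_j(\psi_j-f_j),\qquad D=2K\sum_{j\ge1}(\psi_j^2-f_j^2).
$$
In particular, $y=\bar y(1+2x^2)+2Dx^2$.

By (13), $2f_j\ge x(\psi_j+f_j)$ and $f_j\le\psi_j$, so $C\ge xD\ge0$. By (ii), $E_k[\zeta\ell^{-5/2}]\le0$. Hence
$$
E_k[y'\ell^{-5/2}]\le\bar y\,I(x)+Dx^2E_k[\xi\zeta\ell^{-5/2}]\le\bar y\,I(x)+\frac{2Dx^2}{1+2x}.
$$
For the last step, $\zeta\ell^{-5/2}\le\zeta/\ell$ holds pointwise, the function $\zeta/\ell$ is concave in $\zeta$, and $\zeta$ has mean 2 under the weight $\xi$.

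Hölder's inequality and the Lemma now give
$$
\begin{aligned}
\big(E_k[\ell^{-5/4}y'^{\,3/8}]\big)^{8/3}&\le I(x)^{5/3}\,E_k[y'\ell^{-5/2}]\\
&\le\bar y(1+2x^2)+2Dx^2\,\frac{(1+2x^2)^{5/8}}{1+2x}\le y .
\end{aligned}
$$
This says that $E_k\Phi_{k+1}\le\Phi_k$. Finally, $\Phi_k\ge N_k^{-1/2}$ and $N_k\to W_0$. By Fatou's lemma, $R=EW_0^{-1/2}\le\Phi_0=K^{3/8}$.

*Sharpness.* Fix $B=\frac12(1-3/\kappa)$. Let $v_k=4^{-k}\binom{2k}k\sim(\pi k)^{-1/2}$, the renewal sequence of returns of the simple random walk. Put $B_L=\sum_{k=1}^Lv_k^2$.

Take $\psi_k=\mu v_ke^{-k/L}$, with $\mu$ chosen so that $\sum_{k\ge1}\psi_k^2=B$. Then $\mu^2B_L\to B$ as $L\to\infty$. With $\eta=1-e^{-1/L}z$, the corresponding kernel has the generating function
$$
1-\sum_{k\ge1}a_kz^k=\frac{\sqrt\eta}{\mu+(1-\mu)\sqrt\eta}
=\frac\mu\pi\int_0^\infty\frac{\eta}{\eta+t}\,\frac{dt}{\sqrt t\,[\mu^2+(1-\mu)^2t]}.
$$
Expanding in $z$ shows that $a_k$ is a positive mixture of geometric sequences. So (11) holds, and $A<1$. With $t_0=0$,
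$$
W_0=1+\sum_{m\ge1}\ \sum_{0<t_1<\dots<t_m}e^{-t_m/L}\prod_{i=1}^mv_{t_i-t_{i-1}}\,\mu\zeta_{t_i},\tag{14}
$$
and $EW_0^2=1/(1-2B)=\kappa/3$.

We use a theorem of Caravenna, Sun and Zygouras [24, Theorem 2.8]. Let $\omega_t$ be independent and identically distributed, with zero mean, unit variance and finite exponential moments near zero. Let $\beta=\hat\beta/\sqrt{B_L}$ with $\hat\beta<1$. In (14), replace $e^{-t_m/L}$ by the indicator of $t_m\le L$, and replace $\mu\zeta_t$ by $e^{\beta\omega_t}/Ee^{\beta\omega_t}-1$. The theorem states that the resulting sum converges in law to a lognormal variable with mean 1 and second moment $1/(1-\hat\beta^2)$.

Take $\omega_t=\zeta_t/\sqrt2$ and $\hat\beta^2=2B$. The $m$th terms of both series have squared $L^2$ norm at most $(2B+o(1))^m$, so it suffices to compare them for fixed $m$.

The two noises differ by $o(\mu)$ in $L^2$, which has a vanishing effect. For $t_m\le\delta L$, the two cutoffs differ by at most $\delta$. For $t_m>\delta L$, some gap $t_i-t_{i-1}$ exceeds $\delta L/m$. These terms are negligible, since both cutoffs are at most $e^{1-t_m/L}$ and $\mu^2\sum_{k>\delta L/m}v_k^2e^{-2k/L}\to0$.

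Letting $\delta\to0$, we see that $W_0$ has the same lognormal limit. Its moment of order $-\frac12$ is $(\kappa/3)^{3/8}$. Fatou's lemma and Theorem 1(c) complete the proof. ∎

In summary, long memory raises the largest possible anomaly at $\kappa=43$ from 1.31 to 2.72. This is still well below the measured 4.3.

## VI. Discussion

The table collects the bounds for the range from 1 to 1000 minutes. The tail exponent 3 is the empirical value found in Ref. [25].

| Class of processes | $R_{1000}$ at most | $\alpha_{\rm eff}(1000)$ at least |
|---|---|---|
| GARCH(1,1), $\kappa=43$ | 1.31 | 1.85 |
| GARCH(1,1), any finite $\kappa$ | 1.33 | 1.84 |
| GARCH(1,1), tail exponent at least 3 | 1.60 | 1.76 |
| GARCH(1,1), any $\alpha_1+\beta_1\le1$ | 3.40 | 1.47 |
| ARCH($\infty$) satisfying (11), $\kappa=43$ | 2.72 | 1.55 |
| Any ARCH($\infty$) of Sec. III with the measured $\sigma$ and $P_1$ | 2.0 | 1.66 |

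The S&P 500 has $R_{1000}\approx4.3$ and $\alpha=1.40\pm0.05$. Every class in the table lies outside this error interval, though the fourth does so only narrowly.

The failure seen in the four simulations of Ref. [3] therefore holds throughout these classes. Within Gaussian GARCH(1,1), a successful fit of the kind reported in Ref. [6] requires $\alpha_1+\beta_1>1$, the regime of stable limit laws [9]. A model that fits the measured variance, peak height and scaling together must leave the class of Sec. III. One possibility is to include the short-time correlation of the returns themselves [3,7].

Our index $\alpha_{\rm eff}$ compares the two ends of the range. It coincides with a fitted index when $P_n$ follows a power law, as the data do, but it can differ from a regression slope through a curved plot. We have not proved that the constant $\pi/4$ in Theorem 3 is optimal. We also do not know the best bound in terms of $\kappa$ alone for kernels that violate (11).
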